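\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\U}{\mathcal U}
\newcommand{\Sy}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathbf H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\begin{center}
{\Large\bf Obstructions and rigidity of enveloping algebras}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

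\begin{abstract}
A finite-dimensional complex Lie algebra $\g$ is called strongly rigid when
$\U\g$ has only trivial formal deformations. Bordemann, Makhlouf and Petit
proved that $\g$ is not strongly rigid if a nontrivial cocycle extends to a
formal polynomial deformation of the linear Poisson structure on $\g^*$. We
show that extensions to each finite order suffice, even with power series
coefficients, and that no fixed order suffices. The second assertion follows
from our main result: every germ of a scheme of finite type over $\Q$, with
its nilpotents, is the formal deformation space of the enveloping algebra of
a solvable Lie algebra. In particular there are rigid enveloping algebras
whose second Hochschild cohomology group has any prescribed finite dimension.
This answers, among Noetherian domains, the question whether a rigid
associative algebra in characteristic zero can have nontrivial infinitesimal
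deformations. Finally we determine all the Artinian rings that occur as
miniversal bases of enveloping algebras.
\end{abstract}

\noindent\textbf{Keywords}: enveloping algebra, deformation, obstruction,
rigidity, Poisson cohomology, universality.

\noindent\textbf{AMS classification 2020}: 16S30, 16S80, 16E40, 17B56, 17B63.

\tableofcontents

\section{Introduction}

In Gerstenhaber's deformation theory \cite{Ge}, an associative algebra
$\mathcal A$ with $\HH^2_H(\mathcal A,\mathcal A)=0$ is rigid, and there is an
analogous statement for Lie algebras. For Lie algebras the converse fails, by
examples of Richardson \cite{Ri}. For associative algebras Gerstenhaber and
Schack \cite{GS} found counterexamples in positive characteristic. The case of
characteristic zero is recorded as open in \cite[\S2]{BMP} and in
Giaquinto's survey \cite{Gi}.

Bordemann, Makhlouf and Petit \cite{BMP} studied rigidity for enveloping
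algebras. They call $\g$ \emph{strongly rigid} if $\U\g$ is rigid, and
\emph{infinitesimally strongly rigid} if $\HH^2(\g,\Sy\g)=0$. Let $P_0$ be the
linear Poisson structure on $\g^*$. Their main theorem
\cite[Th\'eor\`eme 6.1]{BMP} says that $\g$ is not strongly rigid if there
are polynomial bivectors $P_1,P_2,\dots$, with $P_1$ not a coboundary, such
that
\begin{equation}\label{MC}
 \sum_{i+j=a}[P_i,P_j]_s=0\qquad\text{for all }a .
\end{equation}
Following a sketch of Kontsevich \cite[\S8.3]{Ko}, Bordemann and Makhlouf
\cite{BM} later proved that the deformation problems of $P_0$ and of $\U\g$
are equivalent (Theorem \ref{formality} below). This is the strongest earlier
result that we know in this direction.

That equivalence does not say how much of the infinite system (\ref{MC}) is
needed. Every strongly rigid algebra found in \cite{BMP} is infinitesimally
strongly rigid, which leaves open the possibility that the equation $a=1$
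suffices. The solvable ones among them have dimension at most $2$, and Goze
and Remm \cite{GR} showed that a solvable example must have rank at most one.
On the other hand, Carles and Petit \cite{CP} developed methods to compute
versal deformations of Lie algebras, but these see only the linear part of
$\HH^2(\g,\Sy\g)$.

We have two aims: to weaken the hypothesis (\ref{MC}) as far as possible, and
to find out which deformation spaces an enveloping algebra can have. The
results are as follows.

\begin{enumerate}
\item It suffices to solve (\ref{MC}) up to each finite order. The solutions
for different orders need have only $P_1$ in common, and all coefficients may
be formal power series. If the first term is allowed to sit in any order, the
condition is also necessary (Theorem \ref{criterion}).

\item Let $X$ be an affine scheme of finite type over $\Q$ and $\xi\in X(\C)$.
There is a solvable Lie algebra $\g$ such that the deformation functor of
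$\U\g$ is pro-represented by the completed local ring of $X_\C$ at $\xi$
(Theorem \ref{main}). No smooth factor has to be added. This is our main
result.

\item For every $N$ there is a strongly rigid solvable Lie algebra for which
(\ref{MC}) can be solved for all $a\le N$ with $P_1$ nontrivial (Corollary
\ref{sharp}). Thus the orders in the first result cannot be bounded, and
strong rigidity does not imply its infinitesimal version. The enveloping
algebras so obtained are rigid with $\HH^2_H\neq0$. We do not address the
Gerstenhaber--Schack question for finite-dimensional associative algebras.

\item A local Artinian $\C$-algebra is the miniversal base of an enveloping
algebra if and only if it is defined over $\overline\Q$ (Theorem
\ref{artin}).

\item There are infinitesimally strongly rigid solvable Lie algebras of
arbitrarily large dimension (Corollary \ref{many}). The algebras
$\mathfrak{gl}(2,\C)\ltimes\Sy^d\C^2$, $d\ge5$, are also infinitesimally
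strongly rigid (Corollary \ref{binary}).
\end{enumerate}

The second result belongs to the family of universality theorems of Mn\"ev
\cite{Mn}, Kapovich and Millson \cite{KM} and Vakil \cite{Va}. From them we
take the encoding of equations by points and lines. The plan of enlarging an
object until only its graded deformations survive was used for Hilbert
schemes by Jelisiejew \cite{Je}. The difficulty here is that $\g$ cannot be
rigidified by a large torus, because two independent characters of $\g$
already deform $\U\g$. We use a single grading element whose eigenvalues are
forced by the brackets and yet satisfy almost no short additive relations.
The resulting dimensions are very large, and we have not tried to reduce them.

Section 2 fixes notation and states the results that we quote. Section 3
proves the finite order criterion. Section 4 gives a method for computing
$\HH^2(\g,\Sy\g)$ when $\g$ has a large abelian ideal. The Lie algebra
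attached to $(X,\xi)$ is built in Section 5, and its cohomology is computed in
Section 6. The main theorem and its applications occupy Section 7. Section 8
records a consequence for the linearization of Poisson structures.

\section{Generalities}

\begin{enumerate}
\item The ground field is $\C$, and Lie algebras are finite-dimensional. We
write $\HH$ for Chevalley--Eilenberg cohomology and $\HH_H$ for Hochschild
cohomology. Symmetrization is an isomorphism of $\g$-modules
$\Sy\g\to\U\g$, and by \cite[Ch.~XIII]{CE}
\begin{equation}\label{CE}
 \HH_H^i(\U\g,\U\g)\simeq\HH^i(\g,\U\g)\simeq
 \bigoplus_{k\ge0}\HH^i(\g,\Sy^k\g).
\end{equation}

\item The letter $R$ denotes a local Artinian $\C$-algebra with maximal ideal
$\m$ and residue field $\C$. A deformation over $R$ of an associative or Lie
algebra $\mathcal A$ is an algebra of the same kind, free over $R$, whose
reduction modulo $\m$ is identified with $\mathcal A$. Equivalences are
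isomorphisms that reduce to the identity, and $\Def_{\mathcal A}(R)$ is the
set of equivalence classes. Formal deformations are the analogous structures
on $\mathcal A[[t]]$, and $\mathcal A$ is \emph{rigid} if they are all
trivial.

For an affine scheme $X$ of finite type over $\Q$ and $\xi\in X(\C)$, let
$\widehat X(R)$ be the set of points of $X(R)$ that reduce to $\xi$.

\item The complex $\Hom(\Lambda\g,\Sy\g)$ is the space of polynomial
multivector fields on $\g^*$. With the Schouten bracket and the differential
$[P_0,\ ]_s$ it is a differential graded Lie algebra.

\begin{theorem}[{\cite[\S8.3]{Ko}, \cite{BM}; see also \cite{BEGM}}]
\label{formality}
This differential graded Lie algebra is $L_\infty$-quasi-isomorphic to the
Hochschild complex of $\U\g$. Hence the classes of polynomial Poisson
deformations of $P_0$ correspond bijectively to the classes of deformations
of $\U\g$, functorially over each $R$ and also over $\C[[t]]$.
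\end{theorem}

The \emph{leading term} of $P_0+t^eP_e+\cdots$, where $P_e\ne0$, is $P_e$. By
removing coboundaries successively, any nontrivial formal deformation is made
equivalent to one whose leading term is not a coboundary. Conversely, the
leading term of a trivial deformation $\exp(\ad Y_t)P_0$ is the first nonzero
coefficient of $[Y_t,P_0]_s$, which is a coboundary. Therefore:
\begin{quote}
$(*)$\quad $\g$ is strongly rigid if and only if the leading term of every
formal polynomial deformation of $P_0$ is a coboundary.
\end{quote}
Theorem \ref{formality} is used only for Theorems \ref{criterion} and
\ref{artin}.
\end{enumerate}

\section{A finite order criterion}

A \emph{formal bivector} is an element of
$\prod_k\Hom(\Lambda^2\g,\Sy^k\g)$. Its $k$-th component is said to have
degree $k$.

\begin{theorem}\label{criterion}
The Lie algebra $\g$ fails to be strongly rigid if and only if there are an
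integer $e\ge1$ and a formal bivector $Z$ with the following two properties.
\begin{enumerate}
\item[(a)] Some homogeneous component of $Z$ is not a coboundary.
\item[(b)] For every $N>e$ there are formal bivectors $P_{e+1},\dots,P_N$,
which may depend on $N$, such that $P=P_0+t^eZ+\sum_{a=e+1}^Nt^aP_a$ satisfies
$[P,P]_s\equiv0$ modulo $t^{N+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity follows from $(*)$. Assume now that $\g$ is strongly rigid and that
(b) holds. We show that every component of $Z$ is a coboundary.

If $\omega$ is a constant cocycle, then $P_0+t\omega$ is Poisson. By $(*)$,
$\omega=[P_0,Y]_s$ for a constant vector field $Y$. In a solution modulo
$t^{N+1}$, the first term $t^a\omega$ of degree $0$ is such a cocycle, and
$\exp(t^a\ad Y)$ removes it. So we may suppose that $Z$ and all the $P_a$ have
no component of degree $0$.

Now $[P,P]_s=0$ is a system of polynomial equations in countably many
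unknowns, the Taylor coefficients of positive degree of the $P_a$ with $a>e$.
By (b), every finite subsystem has a solution, so the equations lie in a
maximal ideal. Its residue field has countable dimension over $\C$ and is
therefore $\C$. We obtain a solution $P$ to all orders.

Let $k\ge1$ be the least degree occurring in $P-P_0$, and let $t^aP_{a,k}$ be
the first term of that degree. For every $k'$, multiply the part of $P$ of
degree $k'$ by $t^{(a+1)(k'-1)}$. This preserves the equation $[P,P]_s=0$. The
result is polynomial in each order of $t$, and its leading term is $P_{a,k}$.
By $(*)$, $P_{a,k}=[P_0,Y]_s$ for a vector field $Y$ of degree $k$. Applying
$\exp(t^a\ad Y)$ to $P$ removes this term, and otherwise changes only terms of
order $>a$ and degree $\ge k$. Repeating this operation, we remove the whole
part of degree $k$ of $P-P_0$ in the $t$-adic limit. In the process the
coefficient of $t^e$ loses only its component of degree $k$, which is a
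coboundary. Induction on $k$ completes the proof.
\end{proof}

\section{Lie algebras with a large abelian ideal}

\subsection{Reduction to the ideal}

Let $M$ be an abelian ideal of $\g$ and put $\h=\g/M$. Let
$\T^j=\bigoplus_k\T^j_k$, where $\T^j_k=\Hom(\Lambda^jM,\Sy^kM)$, be the
space of polynomial $j$-vector fields on $M^*$. Each element of $\h$ acts on
$M$ and so defines an element of $\T^1_1=\End M$. Consider the $\h$-modules
\[
 Q^j_k=\T^j_k\big/\,\h\wedge\T^{j-1}_{k-1}.
\]
We call $M$ \emph{large} if the set $\Omega$ of points of $M^*$ with nonzero
stabilizer in $\h$ has codimension at least $3$.

\begin{prop}\label{koszul}
If $M$ is large, then $\HH^j(M,\Sy^k\g)\simeq Q^j_k$ as $\h$-modules for
$j\le2$. Hence, for $l\le2$, the group $\HH^l(\g,\Sy^k\g)$ vanishes if
$\HH^i(\h,Q^j_k)=0$ whenever $i+j=l$.
\end{prop}

\begin{proof}
A linear splitting of $\g\to\h$ identifies the cochains of $M$ with values in
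$\Sy\g$ with $\Sy\h\otimes\T$. Up to sign the differential is
$\sum_b\partial_b\otimes(b\wedge\cdot)$, where $b$ runs through a basis of
$\h$. This complex is the direct sum of the complexes
\[
 L_q:\quad \Sy^q\h\otimes\T^0\to\Sy^{q-1}\h\otimes\T^1\to\dots\to\T^q
\]
of free $\Sy M$-modules of finite rank. Outside $\Omega$ the fields $b$ are
locally part of a frame. There the sum of the $L_q$ is the polynomial de Rham
complex of $\h^*$ tensored with an exterior algebra. So $H^j(L_q)$ is
supported in $\Omega$ for $j<q$.

We argue as in the acyclicity lemma of Peskine and Szpiro. Suppose that the
least $j$ with $H^j(L_q)\ne0$ satisfies $j<q$ and $j\le2$. The cokernel of
$L_q^{j-1}\to L_q^j$ then has projective dimension at most $2$, so its
associated primes have height at most $2$. But it contains $H^j(L_q)$, whose
support has codimension at least $3$. This is a contradiction.

Thus, for $j\le2$, the equivariant map
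$\T^j=\HH^j(M,\Sy M)\to\HH^j(M,\Sy\g)$ is onto with kernel
$\h\wedge\T^{j-1}$. The last assertion follows from the Hochschild--Serre
spectral sequence \cite{HS}.
\end{proof}

\subsection{Binary forms}

\begin{cor}\label{binary}
For $d\ge5$, the Lie algebra $\mathfrak{gl}(2,\C)\ltimes\Sy^d\C^2$ is
infinitesimally strongly rigid.
\end{cor}

\begin{proof}
A binary form with at least three distinct roots has finite stabilizer. The
other forms make up a cone of dimension $3$, so $M=\Sy^d\C^2$ is large. The
modules $Q^j_k$ are semisimple, whence
$\HH^i(\h,Q^j_k)=\HH^i(\h,\C)\otimes(Q^j_k)^\h$. The action of the centre
shows that invariants require $j=k$. Now $\HH^2(\h,\C)=0$, and
$(Q^1_1)^\h=0$ by Schur's lemma. Finally $(Q^2_2)^\h=0$, because $\Lambda^2M$
and $\Sy^2M$ have no common constituent by the Clebsch--Gordan formula.
\end{proof}

\section{The Lie algebra of a pointed scheme}

From now on $X$ is an affine scheme of finite type over $\Q$ and
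$\xi\in X(\C)$.

\subsection{Points and lines}

A \emph{configuration} is a finite set $\mathcal C$ of symbols of two kinds,
points and lines, together with a set $\mathcal I$ of pairs $(p,L)$ consisting
of a point and a line. A \emph{realization} over $R$ assigns to each
$e\in\mathcal C$ a direct summand $W_e\subset R^3$, of rank $1$ for a point
and $2$ for a line, so that $W_p\subset W_L$ for $(p,L)\in\mathcal I$. Further
incidences and coincidences are allowed. The next lemma is a simple form of
Mn\"ev's theorem (compare \cite{KM}), and its proof is von Staudt's
construction.

\begin{lemma}\label{staudt}
There are a configuration and realizations $W(\zeta)$, functorial in
$\zeta\in\widehat X(R)$, with the following properties. Every realization
over $R$ that lifts $W(\xi)$ is carried to $W(\zeta)$, for exactly one
$\zeta$, by a matrix congruent to $1$ modulo $\m$. Moreover $W(\xi)$ contains
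five points, no three collinear, and five lines, no three concurrent.
\end{lemma}

\begin{proof}
Start with the points $(0,0)$, $(1,1)$ and the points at infinity of the two
axes. Any lift of this frame is brought to standard position by a matrix
congruent to $1$, unique up to a scalar. The set of lifts does not change when
we adjoin the line through two points that are distinct modulo $\m$, or the
intersection of two such lines. In this way we get the axes, the diagonal and
the line at infinity.

For each coordinate $\xi_i$ of $\xi$, adjoin the point $(\xi_i,0)$, required
only to lie on the first axis. Its lifts are the points $(\zeta_i,0)$ with
$\zeta_i\in\xi_i+\m$. Using horizontals, verticals and the diagonal, one
constructs $(a,b)$ from $(a,0)$ and $(b,0)$, and conversely. The parallel
through $(0,b)$ to the line joining $(0,0)$ and $(1,a)$ meets the vertical
through $(a',0)$ at $(a',aa'+b)$. These steps are nondegenerate for all values
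of $a,a',b$.

Write the equations of $X$ as $F=G$, where $F$ and $G$ have nonnegative
integer coefficients. Construct each point $(F(\zeta),G(\zeta))$ and require
it to lie on the diagonal. Finally construct the points $(k,k^2)$ and the
lines $y=kx+k^2$ for $0\le k\le4$.
\end{proof}

Put $W_e=W_e(\xi)$ and $V=\C^3$. The \emph{core} is the quiver with vertices
$\emptyset$, $e\in\mathcal C$ and $pL$ for $(p,L)\in\mathcal I$, and with
arrows $\emptyset\to e$, $p\to pL$ and $L\to pL$. Set
\[
 M_\emptyset=V,\qquad M_e=V/W_e,\qquad M_{pL}=V/W_L ,
\]
and let the arrows act by the canonical projections. Give these spaces the
multidegrees $0$, $\eps_e$ and $\eps_p+\eps_L$ in $\Z^{\mathcal C}$, and let
$M^0$ be their direct sum. Let $a_e\in\End M^0$ be the sum of the arrows of
multidegree $\eps_e$. The $a_e$ commute and have square zero, and $V$
generates $M^0$. They act on $\Lambda^2M^0$ and $\Sy^2M^0$ as derivations.

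\begin{lemma}\label{core}
\begin{enumerate}
\item[(a)] An endomorphism of $M^0$ of multidegree $0$ that commutes with all
$a_e$ is a scalar. The same holds over $R$ for the module built from
$W(\zeta)$.
\item[(b)] An endomorphism $F$ of multidegree $-\eps_e$ that commutes with all
$a_f$, $f\ne e$, is zero.
\item[(c)] A linear map $\pi:\Lambda^2M^0\to\Sy^2M^0$ of multidegree $0$ that
commutes with all $a_e$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
An endomorphism of $V$, or of $R^3$, that preserves four points or four lines
in general position is a scalar. This gives (a). For any $e$, the symbols
$f\ne e$ of the same kind as $e$ include four in general position, and they
satisfy $a_fM_e=0$.

(b) For these $f$ we have $a_fFM_e=0$, so $FM_e\subset\bigcap_fW_f=0$. The
only other summands on which $F$ can be nonzero have the form $a_{f'}M_e$ with
$f'\ne e$, and $Fa_{f'}M_e=a_{f'}FM_e=0$.

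(c) In multidegree $\eps_e$, the map $\pi$ is an endomorphism of
$V\otimes M_e$. For $f\ne e$ of the same kind it preserves $W_f\otimes M_e$,
the kernel of $a_f$. Hence it equals $1\otimes\theta_e$ with
$\theta_e\in\End M_e$. Applying $a_f$ gives $\pi(m,m')=m\cdot\theta_em'$ for
$m\in M_f$ and $m'\in M_e$. By skew symmetry
$1\otimes\theta_e=-\theta_f\otimes1$, so $\theta_e$ and $\theta_f$ are
opposite scalars. There are at least three symbols of each kind, so all
$\theta_e$ vanish. Then every $a_e$ kills $\pi(V,V)$, so
$\pi(V,V)\subset\bigcap_e\Sy^2W_e=0$.

Let $0\ne m\in M_{pL}$, and write $m=a_pm'=a_Lm''$ with $m'\in M_L$ and
$m''\in M_p$. Let $v\in V$. Applying $a_L$ to $\pi(v,m'')=0$ gives
$\pi(v,m)=-\pi(a_Lv,m'')$. Hence $\pi(v,m)=\chi(v)\psi$, where $\chi$ is a
linear form with kernel $W_L$ and
\[
 \psi=v_0\cdot m+m_0\cdot m',\qquad v_0\in V,\quad m_0\in M_p .
\]
If $f$ is a line with $W_f\ne W_L$, take $v\in W_f\setminus W_L$. Then
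$a_fv=a_fm=0$, so $a_f\psi=0$. The component of this equation in
$M_f\cdot M_{pL}$ gives $v_0\in W_f$. Hence $v_0=0$. Applying $a_p^2$ to
$\pi(v,m')=0$ gives $\pi(a_pv,m)=0$, that is, $a_p\psi=0$. So
$m_0\cdot m=0$ and $\psi=0$.

We have shown that $\pi(V,M^0)=0$. The set of $m$ with $\pi(m,M^0)=0$ is a
submodule, so $\pi=0$.
\end{proof}

\subsection{A weighted quiver}

We attach the core to a star with many long legs. Put $\ell=3010$ and
$J=2^{\ell+|\mathcal C|+4}$. Take a vertex $o$, the \emph{hub}, and for each
$j\in\Z/J$ a path
\[
 o=v_{j,0}\longleftarrow v_{j,1}\longrightarrow v_{j,2}\longleftarrow
 \cdots\longrightarrow v_{j,\ell},
\]
called a \emph{leg}. Identify $r=v_{0,\ell}$ with one of the vertices $pL$ of
the core. We count the core as part of leg $0$, and the hub as part of no leg.

The arrow between $v_{j,i-1}$ and $v_{j,i}$ is given the \emph{slot} $(j,i)$.
The elements of $\mathcal C$ are identified with further slots
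$(0,\ell+1),\dots,(0,\ell+|\mathcal C|)$, and the core arrows of multidegree
$\eps_e$ are given the slot $e$. The slots $(j,10k)$ with $1\le k\le300$, and
their arrows, are called \emph{marked}. The slots $(j,1)$ are called
\emph{first}. The \emph{label} of a slot is
\[
 \lambda(j,i)=100\,\langle j+3\cdot2^i\rangle+r_i ,
\]
where $\langle\ \rangle$ is the remainder modulo $J$ and
\[
 r_1=25,\qquad r_2=51,\qquad r_{10k}=k\bmod100\quad(1\le k\le300),\qquad
 r_i=50\ \text{ otherwise}.
\]
Labels range from $0$ to $n=100J-1$. Two distinct slots are \emph{near} if
their labels differ by at most $20$.

\begin{lemma}\label{slots}
\begin{enumerate}
\item[(a)] Near slots $(j,i)$ and $(j',i')$ have $j\ne j'$ and $i\ne i'$.
Between two given legs there is at most one near pair.
\item[(b)] A first slot is near only to marked slots, and no slot is near two
first slots.
\item[(c)] Each of $0,\dots,n$ is the label of exactly three marked slots, and
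these lie in different legs. Unmarked slots have labels at most $n-48$.
\end{enumerate}
\end{lemma}

\begin{proof}
Distinct slots with the same $i$ have labels at least $100$ apart. For near
slots, $j-j'$ differs from $3(2^{i'}-2^i)$ by at most $1$ modulo $J$. For
$i\ne i'$ the numbers $3(2^{i'}-2^i)$ are distinct nonzero multiples of $3$,
of absolute value less than $J/4$. This proves (a). The other assertions
follow from (a) and the values of the $r_i$.
\end{proof}

An arrow whose slot has label $\lambda$ gets the \emph{colour} $2^\lambda$.
Put $T=2^n$, the largest colour. For each $\lambda\ge1$ choose \emph{one} of
the three marked arrows $x\to y$ of colour $2^\lambda$, and add a new vertex
$u$ with arrows $x\to u\to y$, both of colour $2^{\lambda-1}$. We call this a
\emph{triangle}. This completes the quiver $\Sigma$.

The \emph{blocks} of $\Sigma$ are the core, the triangles and the remaining
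single arrows. They are glued along vertices as in a tree. A block is
\emph{marked} if it contains a marked arrow, and \emph{special} if it is
marked or is the core. Special blocks are separated from each other, and from
the hub, by at least nine unmarked arrows. Two vertices are \emph{adjacent} if
an arrow joins them. Their \emph{distance} is the least number of blocks
needed to join them. We have:
\begin{equation}\label{far}
 \text{distinct blocks with a common colour are at distance at least }5 .
\end{equation}
Indeed, the corresponding slots are near, so they lie in different legs. If
one block is special, the claim is clear. Otherwise the labels are equal and
the positions $i,i'$ are different, which forces $i,i'\ge3$.

Each vertex $x$ has an \emph{address} $\alpha(x)$, a vector with one
coordinate $\alpha_\sigma(x)$ for each slot $\sigma$. We set $\alpha(o)=0$.
Along an arrow of slot $\sigma$ the coordinate $\alpha_\sigma$ increases by
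$1$ and the others do not change. The vertex $u$ of a triangle has the mean of
the addresses of $x$ and $y$. The \emph{weight} of $x$ is the integer
\[
 w(x)=\tfrac32T+\sum_\sigma\alpha_\sigma(x)\,2^{\lambda(\sigma)} .
\]
It increases by $c$ along an arrow of colour $c$. An address involves the
slots of one leg only. Its marked coordinates lie in $\{0,\frac12,1\}$, and
its unmarked ones in $\{0,\pm1\}$. By Lemma \ref{slots}, the unmarked slots
contribute at most $2^{-47}T$ in absolute value to $w(x)$, and
\begin{equation}\label{window}
 1.49\,T<w(x)<2.51\,T .
\end{equation}

Let $\Sigma'$ be the full subquiver on the vertices outside the core. It is
connected and contains all marked blocks. The purpose of the triangles is the
following fact.

\begin{lemma}\label{affine}
Let $f$ be a function from the vertices of $\Sigma'$ to a vector space.
Suppose that its increment along each arrow is a vector $\delta_c$ depending
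only on the colour $c$. Then $\delta_c=c\,\delta_1$, and $f-w\delta_1$ is
constant.
\end{lemma}

\begin{proof}
The triangles give $\delta_{2c}=2\delta_c$, and $\Sigma'$ is connected.
\end{proof}

\subsection{Relations between the weights}

\begin{lemma}\label{res}
Let $x,y,z,s,v$ be vertices of $\Sigma$.
\begin{enumerate}
\item[(a)] The function $w$ is injective.
\item[(b)] If $w(x)+w(y)=w(z)+w(s)$, then, up to exchanging $z$ and $s$, one
of the following holds:
 \begin{enumerate}
 \item[(i)] $x=z$ and $y=s$;
 \item[(ii)] the four vertices lie in one triangle or in the core, and
 $\alpha(x)+\alpha(y)=\alpha(z)+\alpha(s)$;
 \item[(iii)] $x,z$ and $y,s$ are joined by two arrows of the same colour in
 different blocks.
 \end{enumerate}
\item[(c)] If $w(z)-w(x)$ is a colour, there is an arrow $x\to z$.
\item[(d)] If $w(x)+w(y)=w(z)+w(s)+w(v)$, then, after reordering each side,
$v=o$ and there are arrows $z\to x$ and $s\to y$ in marked blocks, of colours
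$T$ and $T/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $w$ and $\alpha$ linearly to formal sums of vertices. We study a
nonzero formal sum $\delta$ of one of two types:
\begin{align*}
 &\text{(I)}&&\delta=x+y-z-s,&&w(\delta)=0;\\
 &\text{(II)}&&\delta=x+y+o-z-s-v,&&w(\delta)=\tfrac32T .
\end{align*}
In both cases $w(\delta)=\sum_\sigma\alpha_\sigma(\delta)2^{\lambda(\sigma)}$.
Call a slot $\sigma$ \emph{live} if $\alpha_\sigma(\delta)\ne0$.

\emph{Live slots.} Consider a relation $\sum_\nu c_\nu2^{\lambda_\nu}=0$ with
nonzero integers $c_\nu$ and $\sum|c_\nu|<2^{20}$. Then each $\lambda_\nu$ is
within $20$ of the exponent of another term. Otherwise the sum of the terms
with smaller exponent would be divisible by $2^{\lambda_\nu}$ and less than
$2^{\lambda_\nu}$ in absolute value, hence zero, and $c_\nu$ would be
divisible by $2^{21}$.

An address has at most $\ell+4$ nonzero coordinates, so this applies to twice
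our relation. Thus every live slot is near another live slot or, in type (II),
has label at least $n-20$. At most five legs are involved. By Lemma
\ref{slots}(a), each leg has at most five live slots.

\emph{Components.} For a block $B$, let $\rho_B$ send each vertex to the
closest vertex of $B$. Then $\delta=\sum_B\rho_B\delta$: for a difference of
two vertices the sum telescopes, and the general case follows by linearity.
The vector $\alpha(\rho_B\delta)$ is the part of $\alpha(\delta)$ on the slots
of $B$. Call $B$ \emph{active} if $\rho_B\delta\ne0$. An active block that is
a single arrow has a live slot.

A \emph{component} is a connected component $C$ of the union of the active
blocks. The restriction of $\delta$ to $C$ is
$\delta_C=\sum_{B\subset C}\rho_B\delta$. Its coefficients add up to zero, and
it is nonzero because $\rho_B\delta_C=\rho_B\delta$ for $B\subset C$. By the
bound on live slots, a component containing $o$ has no special block. Any
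other component lies in one leg, has at most one special block, and contains
$x$ or $y$.

\emph{Type (I).} There are at most two components. Every live first slot is
near a live marked slot. By Lemma \ref{slots}(b), different first slots give
different marked slots, and these lie in different components not containing
$o$. So there is at most one live first slot, and the blocks of each component
belong to a single leg.

If there is one component, no slot is live, by Lemma \ref{slots}(a). The
component is then a triangle or the core, and $\alpha(\delta)=0$. Since
$\alpha$ is injective on vertices, there is no cancellation in $\delta$, and
(ii) holds.

If there are two components, we may suppose that the restrictions of $\delta$
are $x-z$ and $y-s$. For each active block, $\rho_B\delta$ is then a
difference of two distinct vertices, so $B$ has a live slot. By Lemma
\ref{slots}(a), the components lie in different legs and each has exactly one
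live slot. Two vertices of a block whose addresses differ in exactly one
coordinate are adjacent. Hence (iii) holds, and (b) is proved.

In neither case is there cancellation in $\delta$, and taking $y=s$ gives (a).
For (c), choose a marked arrow $s\to y$ of the given colour in a leg
containing neither $x$ nor $z$, and apply (b).

\emph{Type (II).} The unmarked slots contribute less than $T/100$ to
$w(\delta)$, so the marked ones contribute more than $1.49\,T$. There are thus
one or two components not containing $o$. If there is one, its marked
coordinate is at most $2$, so the label of this slot is $n$. If there are two,
each $\delta_C$ is a difference of two vertices and has marked coordinate at
most $1$. Each must then contribute more than $0.49\,T$, so both labels are at
least $n-1$.

By Lemma \ref{slots}(c), a live unmarked slot must therefore be near another
live unmarked slot. This is impossible for a first slot, so no component
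contains $o$. It is then impossible for every unmarked slot: it would require
two components in two legs, and their marked slots already form a near pair.
So each component is a single marked block.

It follows that $o$ cancels in $\delta$, say $v=o$. By (\ref{window}) there is
no further cancellation. We may suppose that $x,z$ lie in one marked block,
and likewise $y,s$. Each of $w(x)-w(z)$ and $w(y)-w(s)$ is then a colour up to
sign, and their sum is $\frac32T$. So they are $T$ and $T/2$.
\end{proof}

\subsection{The Lie algebra}

For a vertex $x$ of $\Sigma'$, let $M_x$ be a line with a basis vector also
called $x$. Choose a basis vector $r$ of $M_r$ as well, and let the arrows
outside the core send basis vectors to basis vectors. Put
$M=\bigoplus_{x\in\Sigma}M_x$. For each colour $c$, let $a_c$ act on $M$ as
the sum of the arrows of colour $c$. The subspace $M^0$ is stable, and on it
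we recover the operators $a_e$. The only paths of length two are in the core
or in a triangle, so the operators $a_c$ commute.

Let $A$ be the vector space with basis $a_1,a_2,a_4,\dots,a_T$. On
\[
 \g=\C h\oplus A\oplus M
\]
define
\begin{equation}\label{bracket}
 [h,a_c]=c\,a_c,\qquad [h,m]=w(x)\,m,\qquad [a_c,m]=a_cm,\qquad
 [a_T,a_{T/2}]=o
\end{equation}
for $m\in M_x$, all other brackets being zero up to skew symmetry. The Jacobi
identity holds because these brackets respect weights, the operators $a_c$
commute, and no arrow leaves $o$. The ideal $\n=A\oplus M$ is three-step
nilpotent, so $\g$ is solvable.

Replace $W(\xi)$ by $W(\zeta)$, where $\zeta\in\widehat X(R)$, and take for
$r$ the class of the same vector of $\C^3$. The formulas (\ref{bracket}) then
define a deformation $\g_\zeta=Rh\oplus\n_\zeta$ of $\g$.

\begin{lemma}\label{der}
Every weight-preserving $R$-linear derivation of $\n_\zeta$ is a multiple of
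$\ad h$.
\end{lemma}

\begin{proof}
By Lemma \ref{res}(a) and (\ref{window}), the derivation acts by a scalar
$\delta_c$ on $a_c$ and preserves each $M_x$. By Lemma \ref{affine}, after
subtracting a multiple of $\ad h$ we have $\delta_c=0$ for all $c$. The
derivation then kills $o=[a_T,a_{T/2}]$, hence all vertices of $\Sigma'$, and
$r$. On the core it is a scalar by Lemma \ref{core}(a), and so it is zero.
\end{proof}

\begin{lemma}\label{large}
The abelian ideal $M$ of $\g$ is large.
\end{lemma}

\begin{proof}
An element $\kappa h+\sum\kappa_ca_c$ of $\h=\g/M$ with $\kappa\ne0$ acts
invertibly on $M$. Suppose that $\kappa=0$ and that exactly $k\ge1$ of the
$\kappa_c$ are nonzero. The submatrix from the tails to the heads of the
marked arrows is diagonal, so the operator has rank at least $3k$. Such
elements form a projective family of dimension $k-1$. The points of $M^*$
killed by one of them therefore lie in codimension at least $2k+1\ge3$.
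\end{proof}

\section{Poisson cohomology}

The aim of this section is the following result.

\begin{theorem}\label{vanish}
For the Lie algebra (\ref{bracket}), $\HH^2(\g,\Sy^k\g)=0$ for all $k\ne1$,
and $\HH^1(\g,\Sy\g)$ has dimension one.
\end{theorem}

\subsection{Endomorphisms of negative weight}

For $F\in\End M$, let $F_{zx}\in\Hom(M_x,M_z)$ denote its entries. For a block
$B$ and a colour $c$, let $\E^B_{\pm c}$ be the space of endomorphisms of
weight $\pm c$ whose nonzero entries have $z,x\in B$. By Lemma \ref{res}(c),
an endomorphism of weight $c$ is supported on the arrows of colour $c$, and
one of weight $-c$ on the reversed arrows.

For $F\in\E^B_{-c}$, let $\Gamma_B(F)$ be the family of entries
$[a_d,F]_{sy}$. Here $d$ runs over all colours, and $(s,y)$ over the pairs of
distinct nonadjacent vertices at distance at most $1$ from $B$.

\begin{lemma}\label{gamma}
The map $\Gamma_B$ is injective. If $B$ is marked, it remains injective when
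$d$ is restricted to $d\le T/100$.
\end{lemma}

\begin{proof}
For the core this follows from Lemma \ref{core}(b), because an entry of
multidegree $\eps_f-\eps_e$ with $f\neq e$ joins distinct nonadjacent
vertices. Let $x\to z$ be an arrow of another block $B$. There is a leg arrow
outside $B$ of the form $x\to x'$ or $z'\to z$, and it is unmarked if $B$ is
marked. If $d$ is its colour, then $[a_d,F]_{x'z}=F_{xz}$ in the first case
and $[a_d,F]_{xz'}=-F_{xz}$ in the second.
\end{proof}

\subsection{Quadratic bivectors}

\begin{prop}\label{quadratic}
$(Q^2_2)^\h=0$.
\end{prop}

\begin{proof}
For $E,F\in\End M$ our convention is
$(E\wedge F)(m,m')=Em\cdot Fm'-Fm\cdot Em'$. An invariant is represented by a
map $\pi:\Lambda^2M\to\Sy^2M$ of weight $0$ such that, for every colour $c$,
\begin{equation}\label{inv}
 a_c\cdot\pi=\sum_da_d\wedge X_{cd}+h\wedge Y_c ,
\end{equation}
where $X_{cd},Y_c\in\End M$ have weights $c-d$ and $c$. We may subtract from
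$\pi$ any element of weight $0$ of $\h\wedge\End M$, and we must reduce $\pi$
to zero.

For two pairs of vertices $(z,x)$ and $(s,y)$ at distance at least $2$ from
each other, write
\[
 \pi[z,x\,|\,s,y]\in\Hom(M_x,M_z)\otimes\Hom(M_y,M_s)
\]
for the component $M_x\wedge M_y\to M_z\cdot M_s$. By Lemma \ref{res}(b) it
vanishes unless either $z=x$ and $s=y$, or one pair is an arrow and the other
is a reversed arrow of the same colour.

Suppose that the pairs are at distance at least $3$, with $z\ne x$ and
$s\ne y$. Then (\ref{inv}) gives
\begin{equation}\label{test}
 (a_c\cdot\pi)[z,x\,|\,s,y]=\sum_d\big((a_d)_{zx}\otimes(X_{cd})_{sy}
 -(X_{cd})_{zx}\otimes(a_d)_{sy}\big).
\end{equation}
The left side involves only those components of $\pi$ that are obtained by
moving one of the four vertices along an arrow of colour $c$.

\medskip
\emph{Step 1: removing the components of type (iii).} These components form a
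sum of tensors $\pi_d^{B',B}\in\E^{B'}_d\otimes\E^B_{-d}$ with $B'\ne B$. Fix
$d$ and a block $B$ in which the colour $d$ occurs. Apply (\ref{test}) to an
arrow $x\to z$ of colour $d$ in a block $B'\ne B$, and to a pair $(s,y)$ from
the definition of $\Gamma_B$. This is allowed by (\ref{far}).

Since $s$ and $y$ are distinct and nonadjacent, moving $z$ or $x$ contributes
nothing. By (\ref{far}), moving $s$ or $y$ involves only $\pi_d^{B',B}$. So
the left side is the corresponding entry of
$(1\otimes\Gamma_B)\pi_d^{B',B}$. The right side is
$(a_d)_{zx}\otimes(X_{cd})_{sy}$. As $\Gamma_B$ is injective, we conclude that
\[
 \sum_{B'\ne B}\pi_d^{B',B}=(a_d-a_d^B)\otimes F
\]
for some $F\in\E^B_{-d}$, where $a_d^B$ is the part of $a_d$ in $B$.
Subtracting $a_d\wedge F$ removes these tensors, and otherwise changes only
components with all four vertices in $B$. After doing this for all $d$ and
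$B$, only components of types (i) and (ii) remain.

\medskip
\emph{Step 2: simplifying the equation.} The left side of (\ref{test}) is now
zero. Given $s\ne y$, choose a marked arrow $x\to z$ of colour $d$ in a leg
containing neither of them. We obtain
\[
 (X_{cd})_{sy}=\sum_{d'}(X_{cd'})_{zx}\,(a_{d'})_{sy}.
\]
Suppose that $d\ne c$ and $X_{cd}\ne0$. Then $c-d$ is a colour $d'$, which
forces $c=2d$ and $d'=d$. The formula shows first that $X_{cd}$ has the same
entry on the three marked arrows of colour $d$, and then that
$X_{cd}\in\C a_d$. So $a_d\wedge X_{cd}=0$. Writing $D_c=X_{cc}$, which
preserves each $M_x$, we have
\begin{equation}\label{inv2}
 a_c\cdot\pi=a_c\wedge D_c+h\wedge Y_c .
\end{equation}
If $\Theta\in\End M$ has weight $0$, subtracting $h\wedge\Theta$ from $\pi$
preserves this form. It replaces $(D_c,Y_c)$ by
$(D_c+c\,\Theta,\;Y_c-[a_c,\Theta])$.

In a triangle $x\to u\to y$, the only possible component not of type (i) is a
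term $\kappa u^2$ in $\pi(x,y)$. Let $y'\to y$ be the next arrow of the leg,
and $c$ its colour. Evaluating (\ref{inv2}) on $(x,y')$ and taking the
coefficient of $u^2$ gives $\kappa=0$. Therefore
$\pi(M^0,M^0)\subset\Sy^2M^0$ and
\[
 \pi(x,y)=\beta(x,y)\,xy,\qquad \pi(x,m)=x\cdot\Theta_xm
 \qquad(x,y\in\Sigma',\ m\in M^0).
\]
Here $\Theta_x\in\End M^0$ has weight $0$, and $\beta$ is an alternating form
on the vector space spanned by the vertices of $\Sigma'$.

\medskip
\emph{Step 3: removing $\beta$.} Let $\gamma:x\to z$ be an arrow of $\Sigma'$
of colour $c$, and write $Y_cx=Y_\gamma z$. Regard $D_c$ as a function on the
vertices of $\Sigma'$. Evaluate (\ref{inv2}) on $(x,y)$, where $y\in\Sigma'$
and $y\ne x$, and discard the monomials divisible by $x$. This gives
$\beta(x-z,y)=D_c(y)-Y_\gamma w(y)$. Hence, for some scalar $\tau_\gamma$,
\begin{equation}\label{beta}
 \beta(x-z,\cdot)=D_c-Y_\gamma\,w+\tau_\gamma\mathbf 1_x ,
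\end{equation}
where $\mathbf 1_x$ is the indicator function of $x$.

Let $\gamma':x'\to z'$ be an arrow of $\Sigma'$ of the same colour, disjoint
from $\gamma$, and put $\rho=x-z-x'+z'$. Then $w(\rho)=0$, and (\ref{beta})
gives $0=\beta(\rho,\rho)=\tau_\gamma+\tau_{\gamma'}$. So $\tau$ vanishes on
the three marked arrows of colour $c$. Every arrow is disjoint from one of
these, so $\tau$ vanishes identically.

Lemma \ref{affine} now applies to $x\mapsto\beta(x,\cdot)|_{\ker w}$, which
therefore has the form $f_0+w(x)f_1$. It follows that the restriction of
$\beta$ to $\ker w$ has rank at most one. Being alternating, it is zero. Thus
$\beta=w\wedge f$ for some function $f$. View $f$ as a diagonal operator that
is zero on $M^0$, and subtract $h\wedge f$. We now have $\beta=0$.

Equation (\ref{beta}), applied to the new $\pi$, reads $D_c=Y_\gamma w$ on
$\Sigma'$. So $Y_\gamma$ is a scalar $\kappa_c$ depending only on $c$.
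Replacing $(D_c,Y_c)$ by $(D_c-\kappa_ch,\;Y_c-\kappa_ca_c)$ does not affect
(\ref{inv2}). We may thus assume that $D_c$ vanishes on the vertices of
$\Sigma'$ and $Y_c$ on its arrows.

\medskip
\emph{Step 4: the core.} Let $x_*\to r$ be the arrow that attaches the core,
and $c_*$ its colour. Evaluate (\ref{inv2}) on $(x,m)$, where $x\in\Sigma'$,
$m\in M^0$ and $(x,c)\ne(x_*,c_*)$. We obtain the following identities in
$\End M^0$, the first one whenever there is an arrow $x\to z$ of colour $c$:
\[
 \Theta_x-\Theta_z=D_c,\qquad [a_c,\Theta_x]=w(x)\,Y_c .
\]
By Lemma \ref{affine}, $\Theta_x=\Theta+w(x)\Theta'$. Extend $\Theta'$ by zero
to $M$ and subtract $h\wedge\Theta'$. This keeps the normalizations of Step 3
and makes $\Theta_x=\Theta$ for all $x$.

The first identity now gives $D_c=0$. Since $w$ is not constant, the second
gives $Y_c=0$ and $[a_c,\Theta]=0$ on $M^0$. So the restriction of $\pi$ to
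$\Lambda^2M^0$ commutes with all $a_c$. It has multidegree $0$ by Lemma
\ref{res}(b), and hence vanishes by Lemma \ref{core}(c).

By Lemma \ref{core}(a), $\Theta$ is a scalar $\theta$. Evaluate (\ref{inv2})
for $c=c_*$ on $(x_*,y)$, where $y\in\Sigma'$ and $y\ne x_*$. This gives
$\theta r=-w(y)\,Y_{c_*}x_*$. As $w(y)$ takes several values, $\theta=0$.
Hence $\pi=0$.
\end{proof}

\subsection{Proof of Theorem \ref{vanish}}

The cohomology of $\g$ is computed by the cochains of weight $0$. All weights
of $\n$ are positive, so $\HH^1(\g,\C)=\C$ and $\HH^2(\g,\C)=0$. A derivation
of $\g$ of weight $0$ commutes with $\ad h$ and preserves $\C h$, so it kills
$h$. Lemma \ref{der} then gives $\HH^1(\g,\g)=0$.

Let $k\ge2$. The image of $A$ in $\h$ is an abelian ideal with complement
$\C h$, so
\[
 \HH^i(\h,Q^j_k)\simeq\HH^i(A,Q^j_k)_0\oplus\HH^{i-1}(A,Q^j_k)_0 ,
\]
where the subscript $0$ denotes the part of weight $0$. By Proposition
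\ref{koszul} and Lemma \ref{large}, it suffices to prove that
$\HH^i(A,Q^j_k)_0=0$ for $i+j\le2$.

The weights of $A$ are at most $T$, and those of $\Lambda^2A$ at most
$\frac32T$. By (\ref{window}), nonzero cochains of weight $0$ can exist only
for
\[
 (i,j,k)=(0,2,2),\quad(0,2,3),\quad(1,1,2).
\]
The first case is Proposition \ref{quadratic}.

\emph{The case $(0,2,3)$.} Let $\pi:\Lambda^2M\to\Sy^3M$ have weight $0$ and
represent an invariant. By Lemma \ref{res}(d), each monomial in its values has
the form $ozs$, where $z$ and $s$ lie in marked blocks and $z$ is the tail of
a marked arrow. Fix such a $z$. Let $z\to z'$ be the unmarked leg arrow
leaving it, and let $d\le T/100$ be its colour.

By (\ref{window}), all weights of $\h\wedge\T^1_2$ exceed $0.47\,T$. Hence
$a_d\cdot\pi=0$. The variable $z'$ does not occur in the values of $\pi$, so
the part of $a_d\cdot\pi$ whose values contain $z'$ is
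$z'\,\partial\pi/\partial z$. Thus $\partial\pi/\partial z=0$ for all such
$z$, and $\pi=0$.

\emph{The case $(1,1,2)$.} A cocycle is represented by elements
$X_c\in\T^1_2$ of weight $c$, one for each colour. A nonzero component
$M_x\to M_z\cdot M_s$ of $X_c$ requires $w(x)+c=w(z)+w(s)$. By
(\ref{window}), $c$ is $T$ or $T/2$. Write $c=w(y)-w(v)$ for a marked arrow
$v\to y$. Lemma \ref{res}(d) shows that $z$ or $s$ is $o$. Therefore
$X_c=o\cdot F_c$, where $F_c\in\End M$ has weight $-T/2$ or $-T$. It is
supported on reversed arrows of marked blocks.

For $d\le T/100$ we have $X_d=0$, so the cocycle condition says that
$a_d\cdot X_c$ lies in $\h\wedge\T^0_1=M\cdot\h$. All weights of this space
exceed $1.49\,T$, whereas $c+d\le1.01\,T$. Hence $[a_d,F_c]=0$. By Lemma
\ref{gamma} and (\ref{far}), $F_c=0$. \qed

\section{Deformations of enveloping algebras}

\subsection{The theorem}

\begin{theorem}\label{main}
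Let $X$ be an affine scheme of finite type over $\Q$ and let $\xi\in X(\C)$.
There is a finite-dimensional solvable complex Lie algebra $\g$, with a
three-step nilpotent ideal of codimension one, and there are bijections
\[
 \widehat X(R)\longrightarrow\Def_\g(R)\longrightarrow\Def_{\U\g}(R),
 \qquad \zeta\longmapsto\g_\zeta\longmapsto\U\g_\zeta ,
\]
functorial in the local Artinian algebra $R$. The classes of formal
deformations of $\U\g$ correspond bijectively to the points of $X(\C[[t]])$
that reduce to $\xi$. In particular $\HH^2_H(\U\g,\U\g)$ is the Zariski
tangent space of $X_\C$ at $\xi$, and $\g$ is strongly rigid if $\xi$ is an
isolated point.
\end{theorem}

\begin{proof}
We take the Lie algebra (\ref{bracket}). The reduction to graded deformations
in Steps 1 and 2 follows the method of Carles; see \cite{CP}.

\medskip
\emph{Step 1: the first map is onto.} Let $\tilde\g$ be a deformation of $\g$
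over $R$, and let $\tilde h$ be a lift of $h$. The generalized eigenspaces of
$\ad\tilde h$ are free $R$-modules that lift the weight spaces. They form a
grading of $\tilde\g$, with $R\tilde h$ in weight $0$. Let $\tilde\n$ be the
part of positive weight.

A sum of two different colours is not a colour, and it exceeds $1.49\,T$ only
for $T+T/2$. Together with (\ref{window}) and Lemma \ref{res}(c), this leaves
only two kinds of brackets in $\tilde\n$: the bracket
$[\tilde a_T,\tilde a_{T/2}]$, and maps $\tilde M_x\to\tilde M_z$ along the
arrows of $\Sigma$. Outside the core these maps are invertible.

Choose a lift $\tilde a_1$ of $a_1$ of weight $1$. Then choose
$\tilde a_2,\tilde a_4,\dots$ in turn, so that in each triangle the map along
$x\to y$ is the composite of the other two. Put
$\tilde o=[\tilde a_T,\tilde a_{T/2}]$ and transport this vector along the
legs and triangles. In the resulting basis all arrows outside the core act
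by~$1$.

In the core, each map $\tilde M_\emptyset\to\tilde M_e$ is onto, and its
kernel $\tilde W_e$ is a direct summand lifting $W_e$. The maps
$\tilde M_L\to\tilde M_{pL}$ are isomorphisms. By the Jacobi identity the
squares commute. Hence $\tilde W_p\subset\tilde W_L$ for
$(p,L)\in\mathcal I$, and the core module is the one attached to the
realization $\tilde W$. Lemma \ref{staudt} identifies it with the module of
some $W(\zeta)$, and we scale this identification so that it matches the
basis vectors at $r$. Thus $\tilde\n\simeq\n_\zeta$. By Lemma \ref{der},
multiplying $\tilde h$ by an element of $1+\m$ gives an equivalence
$\tilde\g\simeq\g_\zeta$.

\medskip
\emph{Step 2: the first map is injective.} Let
$\varphi:\g_\zeta\to\g_{\zeta'}$ be an equivalence. Write
$\varphi(h)=\kappa h+\nu$ with $\kappa\in1+\m$ and $\nu\in\m^k\n_{\zeta'}$,
$k\geq1$. Since $\ad h$ is invertible on $\n_{\zeta'}$, we have
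$\nu=[h,\nu']$ with $\nu'\in\m^k\n_{\zeta'}$. Composing $\varphi$ with
$\exp(\ad\nu')$ moves $\nu$ into $\m^{k+1}\n_{\zeta'}$. So we may assume that
$\nu=0$. Then $\varphi$ preserves weights and multiplies each $a_c$ by a unit.
Its restriction to $M_\emptyset$ carries $W(\zeta)$ to $W(\zeta')$, and
$\zeta=\zeta'$ by Lemma \ref{staudt}.

\medskip
The next three steps go by induction on the length of $R$. Choose
$0\neq\epsilon\in\m$ with $\epsilon\m=0$, and put $\bar R=R/\epsilon R$. By
symmetrization, write $\U\g=\g\oplus U'$ as a $\g$-module, where
$U'\simeq\bigoplus_{k\ne1}\Sy^k\g$. Theorem \ref{vanish} says that
$\HH^2(\g,U')=0$.

\medskip
\emph{Step 3: the second map is onto.} Let $\mathcal B$ be a deformation of
$\U\g$ over $R$. By induction, $\mathcal B/\epsilon\mathcal B$ is the
enveloping algebra of a deformation $\bar\g$ of $\g$ over $\bar R$. Lift the
inclusion of $\bar\g$ to an $R$-linear map $\iota:\g\otimes R\to\mathcal B$,
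and lift its bracket to an alternating map $\mu$. Then
\[
 [\iota x,\iota y]=\iota\mu(x,y)+\epsilon\,\phi(x,y),\qquad
 \phi\in\Hom(\Lambda^2\g,\U\g).
\]
After changing $\mu$, we may assume that $\phi$ takes values in $U'$. The
Jacobi identity in $\mathcal B$ reads
\[
 \iota\Big(\sum_{\rm cycl}\mu(x,\mu(y,z))\Big)
 +\epsilon\,(\delta_{CE}\phi)(x,y,z)=0 .
\]
The first term lies in $\epsilon\g$ and the second in $\epsilon U'$, so both
vanish. Hence $\mu$ is a Lie bracket and $\phi=\delta_{CE}\psi$ for some
$\psi:\g\to U'$. The map $\iota-\epsilon\psi$ is then a Lie homomorphism. The
induced map $\U(\g\otimes R,\mu)\to\mathcal B$ reduces to the identity modulo
the nilpotent ideal $\m$. Both sides are free over $R$, so it is an
isomorphism.

\medskip
\emph{Step 4: self-equivalences lift.} We claim that the group of
self-equivalences of $\U\g_\zeta$ is generated by the conjugations by units
congruent to $1$, and by the translations $h\mapsto h+\varrho$,
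$\varrho\in\m$, which fix $\n_\zeta$. Such automorphisms lift from $\bar R$ to
$R$. By induction it therefore suffices to consider $1+\epsilon D$, where $D$
is a derivation of $\U\g$. By (\ref{CE}) and Theorem \ref{vanish}, the space
of outer derivations has dimension one. It is spanned by the derivation
$h\mapsto1$, $\n\mapsto0$, which is not inner because inner derivations take
values in the augmentation ideal. This proves the claim.

\medskip
\emph{Step 5: the second map is injective.} Let
$\Phi:\U\g_\zeta\to\U\g_{\zeta'}$ be an equivalence. By induction $\zeta$ and
$\zeta'$ agree over $\bar R$, and by Step 4 we may assume that $\Phi$ is the
identity over $\bar R$. Identify the modules $\g_\zeta$ and $\g_{\zeta'}$
compatibly with this reduction. Then $\Phi(x)=x+\epsilon\psi(x)$ with
$\psi:\g\to\U\g$, and the two brackets differ by $\epsilon\,\delta_{CE}\psi$.
This difference takes values in $\epsilon\g$, so it is unchanged when $\psi$
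is replaced by its projection $\psi_1$ to $\g$. Thus $1+\epsilon\psi_1$ is an
equivalence $\g_\zeta\to\g_{\zeta'}$, and $\zeta=\zeta'$ by Step 2.

\medskip
Finally, let $\mathcal B$ be a formal deformation of $\U\g$. Its truncations
determine compatible points $\zeta_k\in\widehat X(\C[t]/t^k)$, that is, a
point of $X(\C[[t]])$. By Step 4, the equivalences
$\mathcal B/t^k\mathcal B\simeq\U\g_{\zeta_k}$ can be chosen compatibly. So
$\mathcal B$ is equivalent to $\varprojlim\U\g_{\zeta_k}$. Conversely, this
limit is a formal deformation for any point of $X(\C[[t]])$ reducing to
$\xi$. If $\xi$ is isolated, the only such point is the constant one. The
assertion about the tangent space is the case $R=\C[t]/t^2$.
\end{proof}

\subsection{Applications}

\begin{cor}\label{sharp}
For every $N\ge1$ there is a strongly rigid solvable Lie algebra $\g$ with
$\dim\HH^2_H(\U\g,\U\g)=1$ and with the following properties.
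\begin{enumerate}
\item[(a)] There are linear bivectors $P_1,\dots,P_N$ that satisfy (\ref{MC})
for all $a\le N$, and $P_1$ is not a coboundary.
\item[(b)] Every nontrivial infinitesimal deformation of $\U\g$ extends to
order $N$, and none extends to order $N+1$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $X=\operatorname{Spec}\Q[x]/(x^{N+1})$. For (a), use the bracket of
$\g_\zeta$ with $\zeta=t\in\C[t]/t^{N+1}$. For (b), note that if
$\kappa\ne0$, then $(\kappa t+\cdots)^{N+1}$ vanishes modulo $t^{N+1}$ but not
modulo $t^{N+2}$.
\end{proof}

\begin{cor}\label{many}
For every $d\ge0$ there are solvable Lie algebras $\g$ of arbitrarily large
dimension such that the Noetherian domain $\U\g$ is rigid and
$\dim\HH^2_H(\U\g,\U\g)=d$.
\end{cor}

\begin{proof}
Take $X=\operatorname{Spec}\Q[x_1,\dots,x_d]/(x_1,\dots,x_d)^2$. The dimension
of $\g$ can be increased by constructing further points in Lemma
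\ref{staudt}.
\end{proof}

\subsection{Classification of the Artinian bases}

By a miniversal base we mean a hull of the deformation functor in the sense
of Schlessinger \cite{Sc}.

\begin{theorem}\label{artin}
A local Artinian $\C$-algebra $\mathcal O$ with residue field $\C$ is the
miniversal base of the enveloping algebra of a finite-dimensional Lie algebra
if and only if $\mathcal O\simeq\mathcal O_0\otimes_{\overline\Q}\C$ for some
$\overline\Q$-algebra $\mathcal O_0$. The Lie algebra can then be chosen
solvable.
\end{theorem}

\begin{proof}
If $\mathcal O_0$ exists, it descends to a finite-dimensional algebra
$\mathcal O_F$ over a number field $F\subset\C$. Regard
$X=\operatorname{Spec}\mathcal O_F$ as a scheme over $\Q$. One of the local
factors of $\mathcal O_F\otimes_\Q\C$ is $\mathcal O$, so Theorem \ref{main}
applies.

Conversely, let $\mathcal O$ be a miniversal base for $\U\g$. By Theorem
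\ref{formality}, it is also one for the polynomial deformations of $P_0$.
Every homomorphism $\mathcal O\to\C[[t]]$ factors through $\C$, so every
formal deformation of $P_0$ is trivial modulo each power of $t$. Its leading
term is therefore a coboundary. Applied to deformations by linear bivectors,
this shows that $\g$ is rigid as a Lie algebra.

Formal rigidity of $\g$ is equivalent to the openness of its orbit in the
variety of Lie brackets; see \cite[\S1.6]{CP}. This orbit therefore contains a
point with coordinates in $\overline\Q$. So the differential graded Lie
algebra $\Hom(\Lambda\g,\Sy\g)$ is defined over $\overline\Q$. Kuranishi's
construction of the hull, carried out with splittings defined over
$\overline\Q$, yields $\mathcal O_0$.
\end{proof}

\section{Linearization of Poisson structures}

The obstructions to the formal linearization of a Poisson structure that
vanishes at a point, with linear part $\g$, lie in the groups
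$\HH^2(\g,\Sy^k\g)$ with $k\ge2$; see \cite{We}. Corollary \ref{binary} and
Theorem \ref{vanish} therefore give the following.

\begin{cor}
Such a Poisson structure is formally linearizable if its linear part is
$\mathfrak{gl}(2,\C)\ltimes\Sy^d\C^2$ with $d\ge5$, or any of the solvable Lie
algebras (\ref{bracket}).
\end{cor}

By Theorem \ref{main}, the Lie algebras with this linearization property
realize every germ of a scheme of finite type over $\Q$ as a deformation
space.

\end{document}
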